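\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{prob}{Problem}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}\par\nopagebreak\smallskip}

\title{Short proofs of two list coloring theorems\\ for $K_5$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex $v$ of a graph $G$ is given a list of $\min\{d(v),k\}$ colors, where $d(v)$ is its degree. A question of Richter on planar graphs started the search for conditions under which $G$ can be properly colored from such lists.

Cranston, Pruchnewski, Tuza and Voigt considered $K_5$-minor-free graphs in which the vertices of degree less than $k$ induce components at pairwise distance at least 3. They proved that a coloring exists if $k\geq 8$ and no component of $G$ is a Gallai tree, and also if $k\geq 7$ and $G$ is 3-connected and non-complete.

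We give short proofs of both theorems, with no case analysis over the types of end blocks. The first theorem is obtained from a stronger statement, in which the set of vertices with lists of size $d(v)$ need not be determined by the degrees.
\end{abstract}

\section{Introduction}

List coloring goes back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Two of its classical themes are lists of constant size in planar graphs, and lists whose sizes equal the vertex degrees. The theorems treated here combine the two.

All graphs are finite and simple. Given a list $L(v)$ of colors for each vertex $v$ of $G$, an {\it $L$-coloring} is a proper coloring $\vp$ with $\vp(v)\in L(v)$ for every $v$. For a function $f$ on $V(G)$, we call $G$ {\it $f$-list colorable} if it has an $L$-coloring whenever $|L(v)|=f(v)$ for every $v$. A constant function is denoted by its value.

Lists of size 4 do not suffice for all planar graphs, by an example of Voigt \cite{Voigt}. Thomassen showed that one more color does, and \v{S}krekovski carried this over to a larger class.

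\begin{theo}[\cite{Thom}]
Planar graphs are 5-list colorable.
\end{theo}

\begin{theo}[\cite{Skre}]\label{five}
Graphs without a\/ $K_5$-minor are 5-list colorable.
\end{theo}

Hutchinson \cite{Hutch} studied lists of size $\min\{d(v),k\}$ in outerplanar graphs, and recorded the following question of Richter.

\begin{prob}[\cite{Hutch}]\label{richter}
With\/ $f(v)=\min\{d(v),6\}$, is every non-complete 3-connected planar graph\/ $f$-list colorable?
\end{prob}

The answer is negative. Zhou, Zhu and Zhu \cite{ZZZ} showed that the statement is false even with 7 in place of 6, and true with 16. Jiang, Xu, Xu and Zhu \cite{JXXZ} improved these numbers to 8 and 12; see \cite{Zhou} for more recent progress.

Besides Theorem~\ref{five}, we need just one result on colorings. A {\it Gallai tree} is a connected graph all of whose blocks are complete graphs or odd cycles.

\begin{theo}[\cite{Bo,ERT,KSW}]\label{gallai}
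Suppose that a connected graph\/ $H$ has no\/ $L$-coloring, although\/ $|L(v)|\geq d_H(v)$ for every vertex\/ $v$. Then
\begin{enumerate}
\item[(a)] $|L(v)|=d_H(v)$ for every vertex\/ $v$;
\item[(b)] $H$ is a Gallai tree;
\item[(c)] $L(u)=L(v)$ if\/ $u,v$ are adjacent and neither is a cut vertex of\/ $H$.
\end{enumerate}
\end{theo}

As in the paper of Cranston, Pruchnewski, Tuza and Voigt \cite{CPTV}, put
$$S_k=\{v\in V(G): d(v)<k\},\qquad B_k=V(G)\setminus S_k,$$
and write $d(S_k)$ for the least distance in $G$ between two components of $G[S_k]$. We call a set $S\subseteq V(G)$ {\it separated} if no vertex outside $S$ has neighbors in two different components of $G[S]$. Thus $S_k$ is separated exactly when $d(S_k)\geq 3$ or $G[S_k]$ has at most one component.

Table 1 shows the two main theorems of \cite{CPTV}. Each asserts that a $K_5$-minor-free graph $G$ with $d(S_k)\geq 3$ is $f$-list colorable for $f(v)=\min\{d(v),k\}$.

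\begin{center}
\renewcommand{\arraystretch}{1.3}
{\bf Table 1}\\[1ex]
\begin{tabular}{|l|c|c|c|}
\hline
assumption on $G$ & $k$ & in \cite{CPTV} & here\\ \hline
no component is a Gallai tree & $\geq 8$ & Theorem 7 & Theorem \ref{eight}\\ \hline
3-connected and non-complete & $\geq 7$ & Theorem 8 & Theorem \ref{seven}\\ \hline
\end{tabular}
\end{center}

Examples in \cite{CPTV} show that 8 cannot be lowered in the first row, and that neither row holds for $d(S_k)=2$. The original proofs, which are the only earlier ones we know, also rest on Theorems \ref{five} and \ref{gallai}. They run through the possible end blocks of a component $H$ of $G[S_k]$, in seven and five cases respectively, with further subcases. For the first theorem we instead reduce to the situation where $G-H$ is connected and every non-cut vertex of $H$ has a neighbor in it. Any end block of $H$ then gives a $K_5$-minor. For the second theorem, a single construction of a $K_5$-minor covers all 2-connected end blocks.

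Several ingredients are due to others. From \cite{CPTV} we take the plan of coloring the vertices of large degree from shortened lists, the reservation of colors for one vertex of $H$, the early coloring of pieces that can be cut off, and the addition of edges to make two lists in $H$ differ. Coloring first a non-cut vertex of $H$ that has no neighbor of large degree is a rule used in \cite{ZZZ,JXXZ}. An induction over arbitrary vertex partitions whose ``large'' side is nonempty appears, for plane graphs, in \cite{JXXZ}. No lemma of these papers is used in our proofs.

Section 2 contains three elementary observations. The theorem for $k\geq 8$ is proved in Section 3 and the one for $k\geq 7$ in Section 4. Section 5 recalls two questions that our arguments do not settle.

\section{Observations}

For a vertex set or subgraph $Y$ of $G$, let $N(Y)$ be the set of vertices outside $Y$ that have a neighbor in $Y$. If $\vp$ is an $L$-coloring of $G[Y]$ and $v\notin Y$, let $L_\vp(v)$ consist of the colors of $L(v)$ that $\vp$ uses on no neighbor of $v$. Then $\vp$ extends to an $L$-coloring of $G$ if and only if $G-Y$ is $L_\vp$-colorable. Each colored neighbor removes at most one color from a list, which gives our first observation.

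\begin{obs}\label{lists}
If\/ $v\notin Y$ and\/ $|L(v)|\geq d_G(v)$, then\/ $|L_\vp(v)|\geq d_{G-Y}(v)$. The inequality is strict if a neighbor of\/ $v$ in\/ $Y$ has a color outside\/ $L(v)$.
\end{obs}

An {\it end block} of a connected graph $H$ is a block containing at most one cut vertex of $H$. The following facts about blocks are standard.

\begin{obs}\label{block}
Let\/ $Q$ be an end block of a connected graph\/ $H$ with at least two vertices. Let\/ $c$ be the cut vertex of\/ $H$ in\/ $Q$, or any vertex if\/ $Q=H$, and put\/ $X=V(Q)\setminus\{c\}$. Then\/ $H[X]$ is connected, no vertex of\/ $X$ is a cut vertex of\/ $H$, and\/ $c$ is the only vertex of\/ $H-X$ with a neighbor in\/ $X$. Moreover,\/ $H-X$ is connected and contains a non-cut vertex of\/ $H$.
\end{obs}

For the last assertion, take $c$ if $Q=H$, and otherwise take a non-cut vertex in another end block.

The third observation is needed only in Section 4.

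\begin{obs}\label{fan}
Let\/ $X$ be a nonempty set of vertices in a 3-connected graph\/ $G$. If\/ $G-X$ contains a cycle, then it contains three disjoint, pairwise adjacent, connected subgraphs, each of which meets\/ $N(X)$.
\end{obs}

\noindent{\bf Proof.} Let $C$ be a cycle in $G-X$ and let $x\in X$. By the fan version of Menger's theorem, there are three paths from $x$ to $C$ that pairwise share only $x$ and meet $C$ only in their last vertices. Keep the part of each path after its last vertex in $X$. This leaves three disjoint paths in $G-X$ from $N(X)$ to $C$. Split $C$ into three arcs, each containing the end of one of these paths, and add each arc to its path. \hfill$\Box$

\section{Small connectivity}

\begin{theo}[\cite{CPTV}]\label{eight}
Let\/ $k\geq 8$ and\/ $f(v)=\min\{d(v),k\}$. Suppose that\/ $G$ has no\/ $K_5$-minor and that none of its components is a Gallai tree. If\/ $S_k$ is separated, in particular if\/ $d(S_k)\geq 3$, then\/ $G$ is\/ $f$-list colorable.
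\end{theo}

The components of $G$ can be colored one at a time. A component with no vertex in $B_k$ is colorable by Theorem~\ref{gallai}(b). Every other component is covered by the next theorem, with $S$ the set of its vertices in $S_k$. Since that theorem makes no assumption on degrees or on Gallai trees, it is well suited to induction.

\begin{theo}\label{strong}
Let\/ $G$ be a connected\/ $K_5$-minor-free graph, and let\/ $S$ be a separated set such that\/ $B=V(G)\setminus S$ is nonempty. Then\/ $G$ is\/ $L$-colorable whenever
$$|L(v)|\geq\begin{cases}
d(v)&\text{for } v\in S,\\
8&\text{for } v\in N(S),\\
5&\text{for } v\in B\setminus N(S).
\end{cases}$$
\end{theo}

\noindent{\bf Proof.} Choose a counterexample $(G,S,L)$ with as few vertices as possible. By Theorem~\ref{five} we have $S\neq\emptyset$. Fix a component $H$ of $G[S]$. Then $N(H)$ is a nonempty subset of $B$, and every component of $G-H$ meets $N(H)$.

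\step{(1) For every set $A$ of at most three colors, $G-H$ has an $L$-coloring that uses no color of $A$ on $N(H)$.}

Delete $A$ from the lists of the vertices in $N(H)$. These vertices keep at least five colors, and they have no neighbors in $S\setminus V(H)$ because $S$ is separated. So each component $D$ of $G-H$, with the set $S\cap V(D)$, satisfies the hypotheses. It is colorable by minimality.

\step{(2) $H$ is a Gallai tree, and every vertex $v$ of $H$ with a neighbor in $B$ has $d_H(v)\geq 3$.}

No coloring $\vp$ given by (1) extends to $H$. By Observation~\ref{lists}, Theorem~\ref{gallai} applies to $H$ and $L_\vp$, so $H$ is a Gallai tree. Suppose that $v$ has a neighbor in $B$ and $d_H(v)\leq 2$. As $|L(v)|\geq d_G(v)>d_H(v)$, we can apply (1) to a set $A\subseteq L(v)$ of $d_H(v)+1$ colors. Then $A\subseteq L_\vp(v)$, contrary to Theorem~\ref{gallai}(a).

\step{(3) $G-H$ is connected, and every non-cut vertex of $H$ has a neighbor in $B$.}

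If the first assertion fails, let $Y$ be the vertex set of one component of $G-H$. Otherwise, if the second fails, let $Y=\{v\}$ for a non-cut vertex $v$ of $H$ with no neighbor in $B$. The graph $G[Y]$ has an $L$-coloring $\vp$, by (1) or because $|L(v)|\geq d(v)\geq 1$.

In both situations $N(Y)\subseteq V(H)$, and $H-Y$ is nonempty and connected. Hence $G-Y$ is connected and $S\setminus Y$ is separated in it. Also $G-Y$ still contains a vertex of $B$. Passing from $L$ to $L_\vp$ changes no list in $B\setminus Y$, and the lists in $S\setminus Y$ remain large enough by Observation~\ref{lists}. By minimality $G-Y$ is $L_\vp$-colorable, so $G$ is $L$-colorable. This contradiction proves (3).

\medskip

By (2), $H$ has more than one vertex. Take $Q$, $c$ and $X$ as in Observation~\ref{block}. By (3) and (2), every vertex of $X$ has a neighbor in $B$ and degree at least 3 in $Q$. So the block $Q$ of the Gallai tree $H$ is complete, and $|X|\geq 3$.

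Now consider three vertices of $X$ and the two connected graphs $H-X$ and $G-H$. The three vertices are adjacent to each other, to $c\in V(H-X)$, and to $G-H$. Since $H-X$ contains a non-cut vertex of $H$, it is adjacent to $G-H$ by (3). We have found a $K_5$-minor, a contradiction. \hfill$\Box$

\section{$G$ is 3-connected}

\begin{theo}[\cite{CPTV}]\label{seven}
Let\/ $k\geq 7$ and\/ $f(v)=\min\{d(v),k\}$. Suppose that\/ $G$ is 3-connected, is not complete, and has no\/ $K_5$-minor. If\/ $S_k$ is separated, in particular if\/ $d(S_k)\geq 3$, then\/ $G$ is\/ $f$-list colorable.
\end{theo}

\noindent{\bf Proof.} Suppose that $G$ has no $L$-coloring, where $|L(v)|=f(v)$ for every $v$. All lists have at least three colors. Since $G$ is not a Gallai tree, Theorem~\ref{gallai}(b) shows that $B_k\neq\emptyset$.

\step{(1) Every component $H$ of $G[S_k]$ contains one of the following:}
\begin{itemize}
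\item[(i)] a vertex $v$ with $d_H(v)\leq 1$;
\item[(ii)] adjacent non-cut vertices $u,v$ of $H$ such that some $w\in B_k$ is adjacent to $u$ but not to $v$.
\end{itemize}

Assume that $H$ contains neither, and take $Q$, $c$ and $X$ as in Observation~\ref{block}. As (i) fails, $Q$ is 2-connected. As (ii) fails and $H[X]$ is connected, all vertices of $X$ have the same set $Z$ of neighbors in $B_k$. Thus $N(X)=Z\cup\{c\}$. Here $Z\neq\emptyset$, for otherwise $c$ would separate $X$ from $B_k$.

We first show that $G-X$ contains a cycle. Pick $x\in X$ and $z\in Z$. Since $|L(z)|=k>|L(x)|$, we can give $z$ a color outside $L(x)$. If $G-X$ were a forest, this would extend greedily to an $L$-coloring of $G-X$, working outward from a root in each tree, with $z$ as one of the roots. The inequality of Observation~\ref{lists} would be strict at $x$, so by Theorem~\ref{gallai}(a) the coloring would extend to the connected graph $G[X]$, which is impossible.

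Hence Observation~\ref{fan} gives three disjoint, pairwise adjacent, connected subgraphs of $G-X$, each meeting $Z\cup\{c\}$. Take a cycle of $Q$ through $c$, delete $c$, and split the remaining path into two nonempty subpaths. These lie in $X$, they are adjacent to each other, and each is adjacent to $c$ and to every vertex of $Z$. Together with the three subgraphs they form a $K_5$-minor. This proves (1).

\step{(2) Coloring $G[B_k]$.}

For each component $H$ of $G[S_k]$, fix one configuration from (1). Use it to define a vertex $w_H\in N(H)$ and a set $A_H$ of at most two colors, as follows.
\begin{itemize}
\item For (i), let $w_H\in N(H)$ be arbitrary, and let $A_H$ consist of two colors of $L(v)$.
\item For (ii), let $w_H=w$. Let $A_H$ consist of one color of $L(u)\setminus L(v)$ if there is one, and let $A_H=\emptyset$ otherwise.
\end{itemize}
The sets $N(H)$ are pairwise disjoint because $S_k$ is separated. For every $H$, contract $H$ into $w_H$ and delete $A_H$ from the lists in $N(H)$. The result is a $K_5$-minor-free graph on $B_k$ with lists of size at least $k-2\geq 5$. Theorem~\ref{five} therefore yields an $L$-coloring $\vp$ of $G[B_k]$ with two properties for every $H$: no color of $A_H$ occurs on $N(H)$, and $w_H$ is the only vertex of $N(H)$ with color $\vp(w_H)$.

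\step{(3) Extending the coloring.}

Since $G$ has no $L$-coloring, some component $H$ of $G[S_k]$ is not $L_\vp$-colorable. By Observation~\ref{lists}, Theorem~\ref{gallai} applies to $H$ and $L_\vp$. If the configuration fixed in $H$ is (i), then $|L_\vp(v)|\geq|A_H|=2>d_H(v)$, contrary to part (a).

So it is (ii), and part (c) gives $L_\vp(u)=L_\vp(v)$. A color of $A_H$ would lie in $L_\vp(u)\setminus L_\vp(v)$. Hence $A_H=\emptyset$, that is, $L(u)\subseteq L(v)$. By part (a) and Observation~\ref{lists} we have $\vp(w)\in L(u)$, and so $\vp(w)\in L(v)$. But $w$ is the only vertex of $N(H)$ with this color, and it is adjacent to $u$ and not to $v$. Therefore $\vp(w)\in L_\vp(v)\setminus L_\vp(u)$, a contradiction. \hfill$\Box$

\section{Open problems}

The following two cases were left undecided in \cite{CPTV}, and we know of no solution to either.

\begin{prob}
Does Theorem~\ref{eight} hold with\/ $k=7$ for 2-connected graphs?
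\end{prob}

\begin{prob}
Does Theorem~\ref{seven} hold with\/ $k=6$?
\end{prob}

In the proof of Theorem~\ref{seven}, a set $A_H$ of two colors is needed only for a vertex of degree 1 in $H$. The corresponding obstacle to $k=6$ was already noted in \cite{CPTV}.

\end{document}
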